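\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Vac}{V^{\mathrm{ac}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp conditions and optimal rates for the convergence of a vector BGK approximation\\ to the incompressible Navier-Stokes equations}
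\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact range of parameters in which the vector BGK model with $2d+1$ velocities converges to the incompressible Navier-Stokes equations. In this range, which is larger than the one where a kinetic entropy is known, convergence holds on the torus and on the whole space, for $d\ge2$ and for large, ill-prepared data of critical regularity. It is uniform on the interval of existence of the strong limit solution, and so on $[0,\infty)$ when $d=2$. For smoother data on the torus we find the optimal rates. Outside the range, convergence fails. The proof rests on a resolvent estimate for the symbol and uses no symmetrizer.
\end{abstract}

\noindent\textit{Keywords:} vector BGK system, incompressible Navier-Stokes equations, subcharacteristic condition, ill-prepared data, rate of convergence.

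\section{Introduction}
Let $d\ge2$, and let $\Omega$ be $\T^d=(\R/2\pi\mathbb Z)^d$ or $\R^d$. We are concerned with the approximation of the Cauchy problem
\begin{equation}\label{NS}
\partial_tu+\dv(u\otimes u)+\nabla p=\nu\Delta u,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
where $\nu>0$, by the \emph{vector BGK model} of \cite{CN,BJNOP}. Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$, $e_{-j}=-e_j$ and $e_0=0$. The unknowns $f_l^\eps\in\R^{d+1}$, $l=-d,\dots,d$, solve
\begin{equation}\label{BGK}
\partial_tf_l^\eps+\frac\lambda\eps\,e_l\cdot\nabla f_l^\eps=\frac1{\tau\eps^2}\big(M_l(w^\eps)-f_l^\eps\big),\qquad
w^\eps=\sum_lf_l^\eps=(\rho^\eps,\eps\rho^\eps u^\eps),
\end{equation}
with $\lambda,\tau>0$. For $w=(\rho,q)$ and $j=1,\dots,d$, the Maxwellians are
\[
M_{\pm j}(w)=aw\pm\frac{A_j(w)}{2\lambda},\quad M_0(w)=(1-2da)w,\quad
A_j(w)=\Big(q_j,\ \frac{q_jq}\rho+P(\rho)e_j\Big),\quad a=\frac{\nu}{2\lambda^2\tau}.
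\]
Dividing $f^\eps$ by the reference density, we take this density equal to $1$. The pressure law $P$ is real analytic near $1$, with $P(1)=0$ and $P'(1)=1$. This includes the linear law of \cite{BN} and the quadratic law of \cite{B}.

The first convergence proof is due to Bianchini and Natalini \cite{BN}. They work on $\T^2$, with $a<1/4$, with $\lambda$ large, and with the prepared data
\begin{equation}\label{BNdata}
f_l^\eps(0)=M_l(w_0)-a\lambda\tau\eps\,e_l\cdot\nabla w_0,\qquad w_0=(1,\eps u_0),
\end{equation}
where $u_0\in H^{s+1}$ and $s>3$. A constant symmetrizer and a compactness argument give convergence in $H^{s'}$, $s'<s$, on a short time interval. They ask for the rate of convergence in $H^s$ and for an extension to the whole space. In the same setting, Bianchini \cite{B} used the relative entropy to reach every bounded time interval, with an $L^2$ error bound of order $\sqrt\eps$. To our knowledge this is the strongest earlier result for \eqref{BGK}. Both papers stay within the range
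\begin{equation}\label{entropy}
2da<1,\qquad 2a\lambda>1,
\end{equation}
where the Jacobians of the Maxwellians at rest are positive and Bouchut's theory \cite{Bo} gives a kinetic entropy.

Second order numerical schemes based on \eqref{BGK} are studied in \cite{BJNOP,ABNT}. The Navier-Stokes limit of scalar lattice Boltzmann models was justified in \cite{JY}. For other hyperbolic approximations of \eqref{NS} we refer to \cite{BNP,PR,HRZ}.

We replace \eqref{entropy} by the following weaker condition.

\begin{assumption}[Dissipation condition]\label{ass}
The parameters satisfy
\[
\tau<\nu\qquad\text{and}\qquad 2da+\frac{\sqrt d}{\lambda}<2 .
\]
\end{assumption}

The first inequality is $2a\lambda^2>1$, and it implies the second when $2da\le1$. So for $d=2$ and $a<1/4$ the only requirement is $\tau<\nu$. Some models with $1-2da<0$ are also allowed, for example $d=2$, $a=0.3$, $\lambda=2$. Our results are the following.
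\begin{itemize}
\item Under Assumption \ref{ass}, the model converges on $\T^d$ and $\R^d$ as long as the strong solution of \eqref{NS} exists (Theorem \ref{main}). The data need be neither Maxwellian nor nearly incompressible, and their limit need only have the critical regularity. For $d=2$ this covers every finite energy solution of \eqref{NS}, uniformly for $t\in[0,\infty)$.
\item On $\T^d$, for the data \eqref{BNdata} with $u_0\in H^{s+1}$ and $s>d/2$, we have $\|u^\eps-u\|_{H^s}=O(\eps)$. The solenoidal part of the error is $O(\eps^2)$ in $H^{s-1}$. If the initial density encodes the initial pressure, the whole error is $O(\eps^2)$ in $H^{s-1}$ and the pressure converges strongly (Theorem \ref{rates}). These orders are optimal (Proposition \ref{optimal}).
\item If Assumption \ref{ass} fails, even by an equality, then Theorem \ref{main} is false (Theorem \ref{necessity}).
\end{itemize}

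The main new ingredient is the analysis of the symbol in Section \ref{sec:symbol}. The nonlinear argument adapts known ideas. Comparing the Duhamel formulas of a kinetic equation and of its fluid limit goes back to \cite{BU}. It was carried up to the lifespan of the limit in \cite{GT}, and to critical regularity, with $\eps$-dependent norms, in \cite{CGT}. Acoustic waves are filtered as in \cite{S}, and the structure and global solvability of the resonant acoustic system come from \cite{M,D}. We pass from linear to nonlinear instability by a bootstrap in the style of \cite{GS}.

\subsection{Plan of the paper}
Section \ref{sec:frame} fixes the variables and the function spaces. Section \ref{sec:symbol} contains the resolvent estimate, and Section \ref{sec:est} the uniform linear and nonlinear estimates. The three theorems are stated and proved in Section \ref{sec:conv}. Section \ref{sec:end} lists what remains open.

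\section{General framework}\label{sec:frame}
Throughout, $0<\eps\le1$ and $0<T\le\infty$. Constants $c,C>0$ do not depend on $\eps$. We write $\PP$ for the Leray projector, which is the identity on constants.

\subsection{Conservative variables}
On $\T^d$ the mean of $w^\eps$ is conserved. We assume that it equals
\[
w_*=(1,\eps U)
\]
for a fixed $U\in\R^d$. On $\R^d$ we set $U=0$. With $R(\rho,q)=(\rho,q-\eps U\rho)$, define
\[
g_l=\frac1\eps R\big(f_l^\eps-M_l(w_*)\big),\qquad
W=\sum_lg_l=(\theta,m)=\Big(\frac{\rho^\eps-1}\eps,\ \rho^\eps(u^\eps-U)\Big).
\]
On the torus $W$ has zero mean. Introduce the symmetric matrices $\sigma_j(\theta,m)=(m_j,\theta e_j)$ and $B_j=\eps U_j+\sigma_j$. A direct computation gives
\[
\frac1\eps R\big(A_j(w^\eps)-A_j(w_*)\big)=B_jW+\eps Q_j^\eps(W),\qquad
Q_j^\eps(W)=\Big(0,\ \frac{m_jm}{1+\eps\theta}+\frac{P(1+\eps\theta)-\eps\theta}{\eps^2}\,e_j\Big).
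\]
The quadratic part of $Q_j^\eps$ is $Q_j^0(W)=(0,\,m_jm+\frac12P''(1)\theta^2e_j)$. With $\mathsf M_{\pm j}=a\pm B_j/(2\lambda)$ and $\mathsf M_0=1-2da$, system \eqref{BGK} becomes
\begin{equation}\label{geq}
\partial_tg_l+\frac\lambda\eps\,e_l\cdot\nabla g_l=\frac{\mathsf M_lW-g_l}{\tau\eps^2}+\frac{e_l\cdot Q^\eps(W)}{2\lambda\tau\eps}.
\end{equation}
As in \cite{BN}, we also use the moments $J_j=\frac\lambda\eps(g_j-g_{-j})$ and $K_j=g_j+g_{-j}$. The map $g\mapsto(W,\eps J,K)$ is an isomorphism independent of $\eps$. System \eqref{geq} is the case $F_0=0$, $F=Q^\eps(W)$, $G=0$ of
\begin{equation}\label{lin}
\begin{cases}
\partial_tW+\sum_j\partial_jJ_j=\Lambda F_0,\\
\tau\eps^2\partial_tJ_j+\tau\lambda^2\partial_jK_j+J_j=\eps^{-1}B_jW+F_j,\\
\tau\eps^2(\partial_tK_j+\partial_jJ_j)+K_j=2aW+\eps G_j .
\end{cases}
\end{equation}
Here $F=(F_1,\dots,F_d)$, there is no sum over $j$ in the last two lines, and $\Lambda$ is the Fourier multiplier defined below. We shall compare \eqref{lin} with
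\begin{equation}\label{model}
\partial_tW^0+(\eps^{-1}\cA+\cD)W^0=\Lambda F_0-\dv F,\qquad W^0(0)=W(0),
\end{equation}
where
\[
\cA=\sum_j\sigma_j\partial_j,\qquad \cD=U\cdot\nabla-\nu\Delta+\tau\cA^2 .
\]
The matrix $\xi\cdot\sigma$ has eigenvalues $\iota|\xi|$, $\iota\in\{0,\pm1\}$, with orthogonal eigenprojectors $\Pi_\iota(\xi)$, and $\Pi_0(\theta,m)=(0,\PP m)$. Thus $\cD$ has viscosity $\nu$ on solenoidal fields and viscosity $\nu-\tau$ on acoustic waves.

\subsection{Function spaces}
Put $[\xi]=|\xi|$ on $\R^d$ and $[\xi]=\max(1,|\xi|)$ on $\mathbb Z^d$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Integrals in frequency are sums when $\Omega=\T^d$. For $s\ge d/2-1$, the space $\cH^s$ has the norm
\[
\|f\|_s=\big\|[\xi]^{d/2-1}\langle\xi\rangle^{s-d/2+1}\hat f\big\|_{L^2}.
\]
So $\cH^s=H^s$ on $\T^d$ and $\R^2$, and $\cH^s=\dot H^{d/2-1}\cap\dot H^s$ on $\R^d$. Fix $r\ge0$ with $s+r>d/2$, and set
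\[
\Lambda(\xi)=\frac{[\xi]}{\langle\eps\xi\rangle},\qquad
h(\xi)=[\xi]^{d/2-1}\langle\xi\rangle^{s-d/2+1}\langle\eps\xi\rangle^r,\qquad
|\phi|_\xi=\sup_{0\le t<T}|\phi(t)|+\Lambda(\xi)\|\phi\|_{L^2(0,T)},
\]
\[
\|f\|_H=\|h\hat f\|_{L^2},\qquad \|f\|_Y=\|\Lambda^{1/2}f\|_H,\qquad
\|W\|_X=\big\|h(\xi)\,|\hat W(\cdot,\xi)|_\xi\big\|_{L^2_\xi}.
\]
Elements of $X$ are understood to be continuous in time. Since $\eps\Lambda\le1$, we have $\eps^{1/2}\|f\|_Y\le\|f\|_H$. The norm of $X$ dominates $\|W\|_{L^\infty H}$, $\|\Lambda W\|_{L^2H}$ and $\|W\|_{L^4Y}$.

We write $H_0=\cH^s$, $Y_0$, $X_0$ for the spaces obtained by putting $\eps=0$ in the weights. Let $\chi$ be the projector on the frequencies $|\xi|\le1/\eps$. On its range, the norms with and without the subscript $0$ are equivalent, uniformly in $\eps$.

We use the classical product law \cite{BCD}: for $0<s_1,s_2<d/2$,
\begin{equation}\label{prod}
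\big\|[\xi]^{s_1+s_2-d/2}\,|\hat f|*|\hat g|\big\|_{L^2}\le C\|[\xi]^{s_1}\hat f\|_{L^2}\|[\xi]^{s_2}\hat g\|_{L^2}.
\end{equation}

\begin{lemma}\label{products}
We have
\[
\|\hat f\|_{L^1}\le C\eps^{-1/2}\|f\|_Y,\qquad \|fg\|_Y\le C\eps^{-1/2}\|f\|_Y\|g\|_Y,\qquad \|fg\|_H\le C\|f\|_Y\|g\|_Y .
\]
The last bound also holds for $H_0$ and $Y_0$. Moreover, there is $\eta_0>0$ such that, whenever $\eps^{1/2}\|W\|_Y$ and $\eps^{1/2}\|W'\|_Y$ are at most $\eta_0$,
\begin{align}
\|Q^\eps(W)-Q^\eps(W')\|_H&\le C(\|W\|_Y+\|W'\|_Y)\|W-W'\|_Y,\label{Qlip}\\
\|Q^\eps(W)-Q^0(W)\|_H&\le C\eps^{1/2}\|W\|_Y^3.\label{Qcub}
\end{align}
\end{lemma}

\begin{proof}
The weight of $Y$ is $y=[\xi]^{(d-1)/2}\,\mathsf w$, where
\[
\mathsf w=\big(\langle\xi\rangle/\langle\eps\xi\rangle\big)^{s-d/2+1}\langle\eps\xi\rangle^{s+r-d/2+1/2}.
\]
Since $s+r>d/2$, we have $\int y^{-2}\,d\xi\le C/\eps$, which gives the first bound. The function $\mathsf w\ge1$ is nondecreasing in $|\xi|$, and $\mathsf w(2\xi)\le C\mathsf w(\xi)$. Hence
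\[
y(\xi+\eta)\le C\big(y(\xi)+y(\eta)\big),\qquad \mathsf w(\xi+\eta)\le C\,\mathsf w(\xi)\mathsf w(\eta).
\]
The first of these inequalities and Young's inequality give the second bound.

Next, $h=\Lambda^{-1/2}y\le C([\xi]^{d/2-1}\mathsf w+\eps^{1/2}y)$. We treat the first term by \eqref{prod} with $s_1=s_2=(d-1)/2$, applied to $\mathsf w\hat f$ and $\mathsf w\hat g$. We treat the second by the bound just proved. For $\eps=0$ only the first term is present.

Finally, $Q^\eps(W)=Q^0(W)+\sum_{n\ge1}(\eps\theta)^nQ_n(W,W)$, with bilinear maps $Q_n$ of norm at most $C^n$. Multiplication by $\eps\theta$ has norm at most $C\eps^{1/2}\|\theta\|_Y$ on $Y$. Summing the series gives \eqref{Qlip} and \eqref{Qcub}.
\end{proof}

\section{The symbol and the dissipation condition}\label{sec:symbol}
In the time $t/(\tau\eps^2)$ and the frequency $k=\lambda\tau\eps\xi$, the linear part of \eqref{geq} is $\dot g=\cL(k)g$, with
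\[
(\cL(k)g)_l=-(1+ie_l\cdot k)g_l+\mathsf M_l\sum_{l'}g_{l'} .
\]
Let $\re z\ge0$ and $\zeta=1+z$. The equation $(z-\cL(k))g=\Phi$ is equivalent to
\begin{equation}\label{resolvent}
g_l=\frac{\mathsf M_lW+\Phi_l}{\zeta+ie_l\cdot k},\qquad \Theta(z,k)W=\zeta\sum_l\frac{\Phi_l}{\zeta+ie_l\cdot k},
\end{equation}
where
\[
\Theta(z,k)=z+\sum_{j=1}^d\frac{2ak_j^2+i\zeta k_jB_j/\lambda}{\zeta^2+k_j^2}.
\]
Set $\alpha=da$ and $b_0=\sqrt d/(2\lambda)$. Assumption \ref{ass} says that $b=b_0$ satisfies
\begin{equation}\label{ab}
2b^2<\alpha,\qquad \alpha+b<1 .
\end{equation}
The next lemma expresses that the diagonal directions of $k$ are the least stable ones.

\begin{lemma}\label{algebra}
Let $\alpha,b>0$ satisfy \eqref{ab}. Let $0<\mu\le1$, $\mu^2\le\mu'\le\mu$ and $\varpi\ge0$. If $\varpi(1-\alpha\mu)^2\le b^2(\mu+\varpi\mu')$, then
\[
\Psi:=\alpha\sqrt{(1-\mu)(1+\varpi\mu)}+b\sqrt{\varpi(\mu-\mu')}<\alpha .
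\]
\end{lemma}

\begin{proof}
If $\mu=1$ then $\Psi=0$, so let $\mu<1$. Put
\[
\Delta_1=(1-\alpha\mu)^2-b^2\mu,\qquad \Delta_2=(1-\alpha\mu)^2-b^2\mu^2 .
\]
From $\alpha+b<1$ we get $1-\alpha\mu-b\sqrt\mu\ge\alpha(1-\mu)$ and $1-\alpha\mu\ge b$. Hence $\Delta_2\ge\Delta_1\ge\alpha b(1-\mu)>0$. The hypotheses give
\[
b^2\varpi(\mu-\mu')\le\min\{b^2\varpi\mu(1-\mu),\ b^2\mu-\varpi\Delta_1\}.
\]
The first entry is the smaller one exactly when $\varpi\le\varpi_*:=b^2\mu/\Delta_2$.

Insert this bound in $\Psi$. The resulting function of $\varpi$ increases on $[0,\varpi_*]$ and is concave on $[\varpi_*,b^2\mu/\Delta_1]$. Twice its right derivative at $\varpi_*$ is
\[
\frac{\alpha\mu\sqrt{1-\mu}}{\sqrt{1+\varpi_*\mu}}-\frac{\Delta_1}{b\sqrt{\varpi_*\mu(1-\mu)}}
\le\alpha\sqrt{1-\mu}\,\Big(\frac{\mu}{\sqrt{1+\varpi_*\mu}}-\frac1{\sqrt{\varpi_*\mu}}\Big)<0 .
\]
So its maximum is attained at $\varpi_*$. With $\kappa=b^2/\alpha<1/2$ and $\delta=\alpha-\kappa$, this gives
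\[
\Psi^2\le\alpha^2\,\frac{(1-\mu)(1-\delta\mu)^2}{\Delta_2}.
\]
Expanding, we find
\[
\Delta_2-(1-\mu)(1-\delta\mu)^2=\mu\,\psi(\delta\mu),\qquad \psi(y)=y^2-(2-\kappa)y+1-2\kappa .
\]
The function $\psi$ decreases on $(-\infty,1-\kappa/2]$, and this interval contains $0$ and $\delta$. We have $\psi(0)=1-2\kappa>0$. Taking $\mu=1$ in the identity above gives $\psi(\delta)=(1-\alpha)^2-b^2>0$. Hence $\psi(\delta\mu)>0$, and $\Psi<\alpha$.
\end{proof}

\begin{lemma}\label{symbol}
Let Assumption \ref{ass} hold and let $k_0>0$. For small $\eps$, all $\omega\in\R$ and all $|k|\ge k_0$, the matrix $i\omega-\cL(k)$ is invertible and $|(i\omega-\cL(k))^{-1}|\le C$.
\end{lemma}

\begin{proof}
Let $W\in\mathbb C^{d+1}$ be a unit vector and $\vartheta=\langle\Theta(i\omega,k)W,W\rangle$. By \eqref{resolvent} and $|\zeta+ie_l\cdot k|\ge1$, it suffices to show that $|\vartheta|\ge c\langle\omega\rangle$.

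Fix $b>b_0$ satisfying \eqref{ab}. The numbers $\beta_j=\langle B_jW,W\rangle/\lambda$ are real, and for small $\eps$
\[
|\beta|\le(1+\eps|U|)/\lambda\le2b/\sqrt d .
\]
Let $D_j=(1+i\omega)^2+k_j^2$, so that $|D_j|^2=(1+\omega^2-k_j^2)^2+4k_j^2$. Define
\[
x_j=\frac{2k_j}{|D_j|},\qquad y_j=\frac{1+\omega^2-k_j^2}{|D_j|},\qquad n_j=\frac{1+\omega^2+k_j^2}{|D_j|}.
\]
Then $x_j^2+y_j^2=1$ and $n_j=\sqrt{1+\omega^2x_j^2}$. Moreover
\[
\frac{2k_j^2}{D_j}=1-y_jn_j-i\omega x_j^2,\qquad \frac{i(1+i\omega)k_j}{D_j}=\frac{x_j}2(\omega y_j+in_j).
\]
Therefore
\begin{equation}\label{reim}
\re\vartheta=\sum_j\Big(a(1-y_jn_j)+\frac\omega2\beta_jx_jy_j\Big),\qquad
\im\vartheta=\omega\Big(1-a\sum_jx_j^2\Big)+\frac12\sum_j\beta_jx_jn_j .
\end{equation}
Put $\mu=\frac1d\sum x_j^2$ and $\mu'=\frac1d\sum x_j^4$, so that $\mu^2\le\mu'\le\mu\le1$. By the Cauchy-Schwarz inequality,
\begin{align*}
\re\vartheta&\ge\alpha-\alpha\sqrt{(1-\mu)(1+\omega^2\mu)}-b\sqrt{\omega^2(\mu-\mu')},\\
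|\im\vartheta|&\ge|\omega|(1-\alpha\mu)-b\sqrt{\mu+\omega^2\mu'}\ \ge\ (1-\alpha-b)|\omega|-b .
\end{align*}
The last bound settles the case of large $|\omega|$.

Suppose now that $\vartheta\to0$ along a sequence with $\omega$ bounded and $|k|\ge k_0$. We may assume that $(\omega,\beta,x,y,n)$ converges. At the limit, both expressions in \eqref{reim} vanish. If the limit has $\mu>0$, the two inequalities above contradict Lemma \ref{algebra} with $\varpi=\omega^2$. If it has $\mu=0$, then $n_j=1$, and the first expression forces $y_j=1$ for all $j$. Along the sequence we then have $k_j^2<1+\omega^2$ eventually, so $D_j$ is bounded and $k_j=x_j|D_j|/2\to0$. This contradicts $|k|\ge k_0$.
\end{proof}

\section{Uniform estimates}\label{sec:est}
In this section Assumption \ref{ass} holds and $\eps$ is small. The constants do not depend on $T$. On the torus, $W$ and $F_0$ have zero mean, so the zero mode plays no role.

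\subsection{Linear estimates}
\begin{proposition}\label{linear}
Let $g$ solve \eqref{lin} and let $W^0$ solve \eqref{model}. For every $\xi\ne0$,
\begin{align}
|\hat W^0|_\xi&\le C\big(|\hat W(0)|+\|(\hat F_0,\hat F)\|_{L^2(0,T)}\big),\label{heat}\\
|\hat W-\hat W^0|_\xi&\le C\eps\Lambda(\xi)\,\mathcal N,\qquad \mathcal N=|\hat g(0)|+\|(\hat F_0,\hat F,\hat G)\|_{L^2(0,T)}.\label{consist}
\end{align}
\end{proposition}

\begin{proof}
We drop the hats, and we may take $T<\infty$. The Hermitian part of the symbol of $\eps^{-1}\cA+\cD$ is at least $(\nu-\tau)|\xi|^2$. This gives \eqref{heat}, even with $|\xi|$ in place of $\Lambda$ in the norm.

\emph{Low frequencies.} Let $\eps|\xi|\le1$. We allow any real $\xi\neq0$, with $|\xi|\ge1$ if $U\ne0$, so that $|U|\le C|\xi|$. Set
\[
\tilde J_j=J_j-\eps^{-1}B_jW,\qquad \tilde K_j=\eps^{-1}(K_j-2aW),\qquad Z=(\tilde J,\tilde K).
\]
Using $2a\lambda^2\tau=\nu$, we rewrite \eqref{lin} as
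\begin{align*}
\partial_tW+i\eps^{-1}(\xi\cdot B)W+i\xi\cdot\tilde J&=\Lambda F_0,\\
\tau\eps^2\partial_t\tilde J_j+\tilde J_j&=F_j-i\nu\xi_jW+i\tau B_j(\xi\cdot B)W+O\big(\eps|\xi|(|Z|+|F_0|)\big),\\
\tau\eps^2\partial_t\tilde K_j+\tilde K_j&=G_j+O(|\xi||W|)+O\big(\eps|\xi|(|Z|+|F_0|)\big).
\end{align*}
Let $\mathcal M=|W|_\xi+\eps\sup|Z|+\|Z\|_{L^2}$. Since $\eps|Z(0)|\le C|g(0)|$, the last two equations give
\begin{equation}\label{Zest}
\eps\sup|Z|+\|Z\|_{L^2}\le C(\mathcal N+|W|_\xi+\eps|\xi|\mathcal M).
\end{equation}
Put $W^\sharp=W-i\tau\eps^2\xi\cdot\tilde J$, so that $|W-W^\sharp|_\xi\le C\eps|\xi|\mathcal M$. We have $(\xi\cdot B)^2=(\xi\cdot\sigma)^2+O(\eps|\xi|^3)$, and so the first two equations yield
\[
\partial_tW^\sharp+(\eps^{-1}\cA+\cD)W^\sharp=\Lambda F_0-i\xi\cdot F+O\big(\eps|\xi|^2(|\xi||W|+|Z|+|F_0|)\big).
\]
Apply \eqref{heat} to $W^\sharp-W^0$, whose initial value is $O(\eps|\xi|\mathcal N)$. We obtain
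\[
|W-W^0|_\xi\le C\eps|\xi|(\mathcal N+\mathcal M).
\]
With \eqref{heat} and \eqref{Zest}, this gives $\mathcal M\le C\mathcal N+C\eps|\xi|\mathcal M$. So there is $c_0>0$ such that $\mathcal M\le C\mathcal N$ for $\eps|\xi|\le c_0$, and \eqref{consist} follows in this range.

In particular, all solutions of the homogeneous system belong to $L^2(0,\infty)$ when $\eps|\xi|=c_0$. Hence the spectrum of $\cL(k)$ lies in $\{\re z<0\}$ for $|k|=k_0:=\lambda\tau c_0$.

\emph{High frequencies.} By Lemma \ref{symbol} and the continuity of eigenvalues, the spectrum stays in $\{\re z<0\}$ for all $|k|\ge k_0$. In the rescaled time, \eqref{lin} reads $\dot g=\cL(k)g+\Phi$, with $|\Phi|\le C\eps|(F_0,F,G)|$.

Subtract from $g_l$ the function $e^{-(1+ie_l\cdot k)t}g_l(0)$. The difference vanishes at $t=0$, and its source is bounded in $L^2$ by $C(|g(0)|+\|\Phi\|_{L^2})$. Plancherel's theorem in time and Lemma \ref{symbol} give
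\[
\|g\|_{L^2}\le C(|g(0)|+\|\Phi\|_{L^2}).
\]
Since $\cL+\cL^*$ is bounded, $\frac d{dt}|g|^2\le C(|g|^2+|\Phi|^2)$, so $\sup|g|$ obeys the same bound. In the original time this reads $\sup|g|+\eps^{-1}\|g\|_{L^2}\le C\mathcal N$. As $c\le\eps\Lambda\le1$ in this range, \eqref{consist} follows from this estimate and \eqref{heat}.
\end{proof}

When $F_0=0$ and $G=0$, write the solutions of \eqref{lin} and \eqref{model} as
\[
W=Sg(0)+\cI F,\qquad W^0=S^0g(0)+\cI^0F .
\]
Proposition \ref{linear} gives
\begin{equation}\label{ops}
\begin{aligned}
\|Sg_0\|_X&\le C\|g_0\|_H,& \|(S-S^0)g_0\|_X&\le C\|\eps\Lambda g_0\|_H,\\
\|\cI F\|_X&\le C\|F\|_{L^2H},& \|(\cI-\cI^0)F\|_X&\le C\|\eps\Lambda F\|_{L^2H}.
\end{aligned}
\end{equation}
In addition, $S^0:H_0\to X_0$ and $\cI^0:L^2H_0\to X_0$ are uniformly bounded.

\subsection{Nonlinear stability}
\begin{proposition}\label{stab}
For every $N>0$ there are $\delta_N,C_N>0$ with the following property. Let $g_0\in H$ and $W_a\in X$, and suppose that
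\[
\|W_a\|_{L^4Y}\le N,\qquad \sup_t\eps^{1/2}\|W_a\|_Y\le\eta_0/4 .
\]
Suppose also that the residual $\mathcal R=Sg_0+\cI Q^\eps(W_a)-W_a$ satisfies $\|\mathcal R\|_X\le\delta_N$. Then \eqref{geq} has a unique solution $g\in C([0,T);H)$ with $g(0)=g_0$, and
\[
\|W-W_a\|_X\le C_N\|\mathcal R\|_X .
\]
\end{proposition}

\begin{proof}
Fix $\eps$. The linear part of \eqref{geq} generates a group on $H$. By \eqref{Qlip}, the nonlinearity is bounded and Lipschitz in $H$ on the set $\{\eps^{1/2}\|W\|_Y\le\eta_0\}$. So there is a unique local solution, and it continues as long as $\eps^{1/2}\|W\|_Y\le\eta_0/2$.

The error $E=W-W_a$ satisfies $E=\mathcal R+\cI[Q^\eps(W)-Q^\eps(W_a)]$. Let $e(t)$ be its $X$ norm on $[0,t]$. This function is continuous, and $e(0)\le\|\mathcal R\|_X$. As long as $e\le\eta_0/4$, estimates \eqref{ops} and \eqref{Qlip}, together with $\|E\|_Y^2\le\|E\|_H\|\Lambda E\|_H$, give
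\[
e(t)\le\|\mathcal R\|_X+Ce(t)^2+Ce(t)^{1/2}\Big(\int_0^t\|W_a\|_Y^4\,e^2\,dt'\Big)^{1/4}.
\]
While also $Ce\le1/2$, Young's inequality yields
\[
e(t)^2\le C\|\mathcal R\|_X^2+C\int_0^t\|W_a\|_Y^4\,e^2\,dt'.
\]
By Gronwall's lemma, $e(t)\le C\exp(CN^4)\|\mathcal R\|_X$. For small $\delta_N$, a continuity argument concludes the proof.
\end{proof}

\section{Convergence to the Navier-Stokes equations}\label{sec:conv}
We call $u$ a \emph{strong solution} of \eqref{NS} on $[0,T)$ if
\[
v:=u-U\in C([0,T);\cH^{d/2-1})\cap L^4(0,T;\dot H^{(d-1)/2}),
\]
where on the torus $U$ is the mean of $u$. For $d=2$, every divergence-free $u_0\in L^2$ generates such a solution with $T=\infty$. For $d\ge3$, this is the Fujita-Kato solution, and $T$ can be any time smaller than its lifespan. One can take $T=\infty$ whenever the $L^4$ norm is finite, for instance for small data. See \cite{BCD} for these facts.

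Regularity propagates in this class. If $v(0)\in\cH^{s'}$, then
\begin{equation}\label{persist}
v\in L^\infty(0,T;\cH^{s'}),\qquad \nabla v\in L^2(0,T;\cH^{s'}).
\end{equation}
This follows from the energy estimate, the bound $\|v\otimes v\|_{s'}\le C\|v\|_{\dot H^{(d-1)/2}}\||\nabla|^{1/2}v\|_{s'}$ given by \eqref{prod}, and Gronwall's lemma.

\subsection{General initial data}
\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $\Omega=\T^d$ or $\R^d$, and let $s\ge d/2-1$. Consider initial data $f_0^\eps$ for \eqref{BGK}, with $\sum_lf_{0,l}^\eps$ of mean $w_*$ in the periodic case, such that
\[
\eps^{-1}\big(f_0^\eps-M(w_*)\big)\to g_0\quad\text{in }\cH^s .
\]
If $s\le d/2$, assume also that $\eps^{r-1}\||\nabla|^rf_0^\eps\|_s\to0$ for some $r>d/2-s$. Write $\sum_lg_{0,l}=(\theta_0,m_0)$, and suppose that \eqref{NS} with $u_0=U+\PP m_0$ has a strong solution $u$ on $[0,T)$, where $T\le\infty$.

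Then, for small $\eps$, the solution of \eqref{BGK} exists on $[0,T)$, $\rho^\eps\to1$ uniformly, and
\begin{equation}\label{mainconv}
\sup_{0\le t<T}\Big\|\Big(\frac{\rho^\eps-1}\eps,\ u^\eps-u\Big)(t)-e^{-t\cA/\eps}\Vac(t)\Big\|_s\to0 .
\end{equation}
Here $\Vac$ is independent of $\eps$, with $\Pi_0\Vac=0$ and $\Vac(0)=(\theta_0,m_0-\PP m_0)$, and it vanishes identically if $\Vac(0)=0$. In particular, $\PP u^\eps-u\to0$ in $L^\infty(0,T;\cH^s)$. If $\theta_0=0$ and $\dv m_0=0$, the same holds for $u^\eps-u$.
\end{theorem}

\begin{remark}
The extra hypothesis for $s\le d/2$ keeps the density away from zero. For any divergence-free $u_0\in U+\cH^{d/2-1}$, it is satisfied by $f_0^\eps=M(1,\eps u_0^\eps)$, where $u_0^\eps$ is the truncation of $u_0$ to $|\xi|\le N_\eps$, with $N_\eps\to\infty$ and $\eps N_\eps\to0$.
\end{remark}

We first construct the limit profile. Denote also by $Q^0(\cdot,\cdot)$ the symmetric bilinear map associated with $Q^0$. Up to a normalizing constant, the Fourier transform of $e^{t\cA/\eps}\dv Q^0(e^{-t\cA/\eps}V,e^{-t\cA/\eps}V')$ is
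\begin{equation}\label{phase}
\sum_{\iota_0,\iota_1,\iota_2}\int e^{it\varphi/\eps}\,\Pi_{\iota_0}(\xi)\,i\xi\cdot Q^0\big(\Pi_{\iota_1}\hat V(\eta),\Pi_{\iota_2}\hat V'(\xi-\eta)\big)\,d\eta ,
\end{equation}
where $\varphi=\iota_0|\xi|-\iota_1|\eta|-\iota_2|\xi-\eta|$. Let $\cB(V,V')$ be the resonant part, obtained by restricting each integral to $\{\varphi=0\}$. The Fourier transforms of both expressions are bounded by $C|\xi|\,|\hat V|*|\hat V'|$.

\begin{lemma}\label{profile}
Under the hypotheses of Theorem \ref{main}, there is a solution $V=(0,v)+\Vac\in X_0$ of
\begin{equation}\label{Veq}
\partial_tV+\cD V+\cB(V,V)=0,\qquad V(0)=(\theta_0,m_0),
\end{equation}
with $\Vac$ as described in the theorem. Moreover, $\tilde W=e^{-t\cA/\eps}V$ satisfies
\begin{equation}\label{osc}
\|S^0g_0+\cI^0Q^0(\tilde W)-\tilde W\|_{X_0}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The whole space.} For $\xi\ne0$, the set $\{\eta:\varphi=0\}$ is negligible unless $\iota_0=\iota_1=\iota_2=0$. So \eqref{Veq} splits into \eqref{NS} and the heat equation $\partial_t\Vac=(\nu-\tau)\Delta\Vac$.

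\emph{The torus.} All of $\xi$, $\eta$, $\xi-\eta$ are nonzero. A resonance with $\iota_0=0$ has either $\iota_1=\iota_2=0$, or $\iota_1=-\iota_2\ne0$ and $|\eta|=|\xi-\eta|$. In the second case the two momenta are parallel to $\eta$ and $\xi-\eta$, and
\[
(\xi\cdot\eta)(\xi-\eta)+\big(\xi\cdot(\xi-\eta)\big)\eta=(\xi\cdot\eta)\,\xi .
\]
This vector is annihilated by $\PP$, and so is the pressure term. Hence the $\Pi_0$ component of \eqref{Veq} is \eqref{NS}. With $\cB'=(1-\Pi_0)\cB$, the other component is
\[
\big(\partial_t+U\cdot\nabla-(\nu-\tau)\Delta\big)\Vac+2\cB'((0,v),\Vac)+\cB'(\Vac,\Vac)=0 .
\]
Write $\Vac=\sum_n\phi_n\,(1,n)$. Here $n$ runs over the unit vectors parallel to a lattice vector, and the real function $\phi_n$ has its frequencies in $\R n\setminus\{0\}$. The terms of this sum are orthogonal in every $H^{s'}$. By the equality case of the triangle inequality, three acoustic modes resonate exactly when they have the same $n$. Thus
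\[
\cB'(\Vac,\Vac)=\Big(\frac12+\frac{P''(1)}4\Big)\sum_n\big(n\cdot\nabla(\phi_n^2)\big)\,(1,n).
\]
This is orthogonal to $\Vac$ in $L^2$. The frequencies of $\phi_n$ are the integer multiples of one lattice vector, so $\|\hat\phi_n\|_{\ell^1}\le C\|\phi_n\|_{H^1}$ uniformly in $n$. Therefore
\[
\|\cB'(\Vac,\Vac)\|_{H^{s-1}}\le C\|\Vac\|_{H^1}\|\Vac\|_s .
\]
By \eqref{prod} and Lemma \ref{products}, the mixed term is bounded by $C\|v\|_{Y_0}\|\Vac\|_{H^{1/2}}$ in $H^{-1}$, and by $C\|v\|_{Y_0}\|\Vac\|_{Y_0}$ in $H^{s-1}$. Interpolation and Young's inequality now give
\begin{align*}
\frac d{dt}\|\Vac\|_{L^2}^2+c\|\Vac\|_{H^1}^2&\le C\|v\|_{Y_0}^4\|\Vac\|_{L^2}^2,\\
\frac d{dt}\|\Vac\|_s^2+c\|\Vac\|_{s+1}^2&\le C\big(\|v\|_{Y_0}^4+\|\Vac\|_{H^1}^2\big)\|\Vac\|_s^2 .
\end{align*}
These estimates hold for Galerkin approximations, and $v\in L^4Y_0$ by \eqref{persist}. We obtain a solution $\Vac\in L^\infty H^s\cap L^2H^{s+1}$ on all of $(0,T)$.

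\emph{The oscillating terms.} On both domains $V\in L^4Y_0$. So, by the proof of Lemma \ref{products}, $\mathcal G=|\hat V|*|\hat V|$ is the Fourier transform of an element of $L^2H_0$. Duhamel's formula and \eqref{heat} then give $V\in X_0$.

Let $N^\eps(t,\xi)$ be the nonresonant part of \eqref{phase} with $V'=V$. The Fourier transform of the expression in \eqref{osc} has the same modulus as
\[
\psi^\eps(t,\xi)=\int_0^te^{-(t-t')\cD(\xi)}N^\eps(t',\xi)\,dt' .
\]
Fix $\xi\ne0$ with $\mathcal G(\cdot,\xi)\in L^2(0,T)$. The Riemann-Lebesgue lemma in $t'$ and dominated convergence in $\eta$ show that $\psi^\eps(t,\xi)\to0$ for each $t$. The functions $\psi^\eps(\cdot,\xi)$ are equicontinuous, and they are dominated by
\[
\bar\psi(t,\xi)=C|\xi|\int_0^te^{-(\nu-\tau)(t-t')|\xi|^2}\mathcal G(t',\xi)\,dt' .
\]
This function is in $L^2(0,T)$, and it tends to $0$ as $t\to\infty$ if $T=\infty$. Hence $\psi^\eps(\cdot,\xi)\to0$ uniformly and in $L^2(0,T)$. Since $\bar\psi$ is the Fourier transform of an element of $X_0$, dominated convergence in $\xi$ proves \eqref{osc}.
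\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r=0$ if $s>d/2$. Let $g_0^\eps$ be the initial datum of \eqref{geq}. The hypotheses, applied separately to $|\xi|\le1/\eps$ and $|\xi|>1/\eps$, give $\|g_0^\eps-\chi g_0\|_H\to0$.

We apply Proposition \ref{stab} with $W_a=\chi\tilde W$. We have $\|W_a\|_X\le C\|V\|_{X_0}$ and, by dominated convergence,
\begin{equation}\label{small}
\sup_t\eps^{1/2}\|W_a\|_Y\le C\big\|\min(1,\eps[\nabla])^{1/2}V\big\|_{X_0}\to0 .
\end{equation}
Let $\tilde W_N$ be the truncation of $\tilde W$ to $|\xi|\le N$, and let $2N\le1/\eps$. The residual is
\begin{align*}
\mathcal R={}&S(g_0^\eps-\chi g_0)+(S-S^0)\chi g_0+\cI[Q^\eps(W_a)-Q^0(W_a)]+\chi\big[S^0g_0+\cI^0Q^0(\tilde W)-\tilde W\big]\\
&+(\cI-\cI^0)Q^0(\tilde W_N)+\cI[Q^0(W_a)-Q^0(\tilde W_N)]+\chi\cI^0[Q^0(\tilde W_N)-Q^0(\tilde W)] .
\end{align*}
The terms in the first line tend to $0$ in $X$, by \eqref{ops}, \eqref{Qcub}, \eqref{small} and \eqref{osc}. The first term in the second line is $O(\eps N)$. By Lemma \ref{products}, the other two are bounded by $C\|V\|_{X_0}\|1_{|\nabla|>N}V\|_{X_0}$. Letting $\eps\to0$ and then $N\to\infty$, we get $\|\mathcal R\|_X\to0$.

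So the solution exists on $[0,T)$, and $\|W-W_a\|_X\to0$. It follows that $\sup_t\|W-\tilde W\|_s\to0$ and $\sup_t\eps^{1/2}\|W\|_Y\to0$. By Lemma \ref{products},
\[
\|\rho^\eps-1\|_{L^\infty}\le C\eps^{1/2}\|W\|_Y,\qquad
\|u^\eps-U-m\|_H=\Big\|\frac{\eps\theta m}{1+\eps\theta}\Big\|_H\le C\eps\|W\|_Y^2 .
\]
Since $\tilde W=(0,v)+e^{-t\cA/\eps}\Vac$, this proves \eqref{mainconv}.
\end{proof}

\subsection{Rates of convergence}
Here $\Omega=\T^d$. The pressure $p$ has zero mean, and $p_0=p(0)$.

\begin{theorem}\label{rates}
Let Assumption \ref{ass} hold and let $s>d/2-1$. Let $u$ be a strong solution of \eqref{NS} on $[0,T)$, $T\le\infty$, with $u_0\in H^{s+2}$ of mean $U$. Suppose that $\sum_lf_{0,l}^\eps=(\rho_0^\eps,\eps\rho_0^\eps u_0^\eps)$ has mean $w_*$, and that
\begin{equation}\label{prepared}
\|f_0^\eps-M(1,\eps u_0)\|_{s+1}\le C\eps^2 .
\end{equation}
Then, for small $\eps$, the solution of \eqref{BGK} exists on $[0,T)$. Setting $p^\eps=(\rho^\eps-1)/\eps^2$, we have, uniformly in $t\in[0,T)$,
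\begin{align}
\|u^\eps-u\|_{s+1}+\eps\|p^\eps\|_{s+1}&\le C\eps,\label{r1}\\
\|\PP u^\eps-u\|_s&\le C\big(\eps^2+\|\PP u_0^\eps-u_0\|_s\big),\label{r2}\\
\|u^\eps-u\|_s+\eps\|p^\eps-p\|_s&\le C\big(\eps^2+\|u_0^\eps-u_0\|_s+\eps\|p^\eps(0)-p_0\|_s\big).\label{r3}
\end{align}
Moreover, $p^\eps\rightharpoonup p$ weakly-$*$ in $L^\infty(0,T;H^{s+1})$.
\end{theorem}

The data \eqref{BNdata} satisfy \eqref{prepared}, and for them the right side of \eqref{r2} is $O(\eps^2)$. The Maxwellian data $f_0^\eps=M(1+\eps^2p_0,\eps u_0)$ also satisfy \eqref{prepared}, and for them the right side of \eqref{r3} is $O(\eps^2)$.

\begin{proof}
Take $r=1$. Then $H^{s+1}$ is an algebra, and
\begin{equation}\label{r=1}
\|f\|_H\simeq\|f\|_s+\eps\|f\|_{s+1},\qquad \|\eps\Lambda f\|_H\simeq\eps\|f\|_{s+1},\qquad \|f\|_Y\le C\|f\|_{s+1}.
\end{equation}
Let $\mathcal E^n$ be the class of functions $\phi\in L^\infty H^{s+n}\cap L^2H^{s+n+1}$ on $(0,T)$ with $\partial_t\phi\in L^2H^{s+n-1}$. By \eqref{heat}, these functions belong to the space $X_0$ of index $s+n$ when they have zero mean. From \eqref{persist}, \eqref{NS} and $-\Delta p=\dv\dv(v\otimes v)$ we get
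\[
v,\ v\otimes v,\ p\in\mathcal E^2,\qquad \partial_tv,\ \partial_tp\in\mathcal E^0 .
\]

\emph{Step 1: the slow expansion.} With no summation over $j$, define
\begin{gather*}
\phi=-\nabla\Delta^{-1}\partial_tp\in\mathcal E^1,\qquad I_j=(U_j+v_j)v+pe_j-\nu\partial_jv\in\mathcal E^1,\\
\psi_j=\phi_j+\tau\partial_tv_j+\nu\partial_jp-\tau^2\lambda^2\partial_j^2v_j-U_jp\in\mathcal E^0 .
\end{gather*}
Let $g^b$ have the moments
\[
W^b=(\eps p,\ v+\eps^2\psi),\qquad J_j^b=(\eps^{-1}v_j+\eps\phi_j,\ I_j),\qquad K_j^b=(2a\eps p-\tau\eps\partial_jv_j,\ 2av).
\]
Substitution shows that $g^b$ solves \eqref{lin} with
\begin{align*}
\Lambda F_0^b&=(0,\ \eps^2\partial_t\psi),\\
F_j^b&=(0,v_jv)+\eps^2\big(\tau\eps\,\partial_t\phi_j,\ \tau\partial_tI_j-U_j\psi\big),\\
G_j^b&=\eps\big(\tau\eps(2a\partial_tp-\tau\partial_t\partial_jv_j+\partial_j\phi_j),\ 2a\tau\partial_tv+\tau\partial_jI_j-2a\psi\big).
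\end{align*}
We use the inequalities $\eps\|\chi f\|_{s'+1}\le C\|f\|_{s'}$ and $\|(1-\chi)f\|_{s'}\le C\eps\|f\|_{s'+1}$. They show that:
\begin{itemize}
\item $\chi F_0^b$ and $\chi F_j^b-(0,v_jv)$ are $O(\eps^2)$ in $L^2H$;
\item $\chi G^b$ is $O(\eps)$ in $L^2H^{s+1}$;
\item $\chi W^b-(\eps p,v)$ is $O(\eps^2)$ in $X$.
\end{itemize}
Furthermore, $g_0^\eps-\chi g^b(0)=O(\eps)$ in $H^{s+1}$. Indeed, by \eqref{prepared}, the moments $(W,\eps J_j,K_j)$ of both terms equal $((0,v),(v_j,0),(0,2av))|_{t=0}$ up to $O(\eps)$ in $H^{s+1}$.

\emph{Step 2: the acoustic corrector.} Let $E_0=W(0)-(\eps p_0,v(0))$, which is $O(\eps)$ in $H^{s+1}$. Let $\Gamma=(\Gamma_\theta,\Gamma_m)$ solve the linear problem
\begin{equation}\label{Gamma}
\partial_t\Gamma+(\eps^{-1}\cA+\cD)\Gamma=-\dv F^\Gamma,\qquad F_j^\Gamma=(0,\ v_j\Gamma_m+\Gamma_{m,j}v),\qquad \Gamma(0)=E_0 .
\end{equation}
For $s'\in\{s,s+1\}$ we have $\|F^\Gamma\|_{s'}\le C\|v\|_{s+2}\|\Gamma\|_{s'}$, and $v\in L^2H^{s+2}$. The energy estimate gives
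\begin{equation}\label{Gest}
\|\Gamma\|_{L^\infty H^{s'}}+\|\Gamma\|_{L^2H^{s'+1}}\le C\|E_0\|_{s'}\le C\eps .
\end{equation}
Set $W_a=(\eps p,v)+\Gamma$. It is bounded in $X$ and in $L^\infty H^{s+1}$, so it meets the first two requirements of Proposition \ref{stab}. Its first component is $O(\eps)$, and therefore
\[
Q_j^\eps(W_a)=(0,v_jv)+F_j^\Gamma+O(\eps^2)\quad\text{in }L^2H^{s+1}.
\]

\emph{Step 3: the residual.} Consider $W'=Sg_0^\eps+\cI Q^\eps(W_a)-\chi W^b$. By Steps 1 and 2, it is the first moment of a solution of \eqref{lin} for which
\[
W'(0)=E_0+O(\eps^2)\ \text{ in }H,\qquad F_0=O(\eps^2),\ \ F=F^\Gamma+O(\eps^2)\ \text{ in }L^2H .
\]
Its full initial datum is $O(\eps)$ in $H^{s+1}$, and all its sources are $O(\eps)$ in $L^2H^{s+1}$. By \eqref{consist} and \eqref{r=1}, $W'$ is within $O(\eps^2)$ in $X$ of the corresponding solution of \eqref{model}. By \eqref{heat}, that solution is within $O(\eps^2)$ of $\Gamma$. Hence $\|\mathcal R\|_X\le C\eps^2$, and Proposition \ref{stab} gives $\|W-W_a\|_X\le C\eps^2$.

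In particular, $\theta=O(\eps)$ and $m=O(1)$ in $L^\infty H^{s+1}$, so $u^\eps-U-m=O(\eps^2)$ in that space. We have proved that
\begin{equation}\label{expansion}
\sup_t\big\|\big(\eps(p^\eps-p),\ u^\eps-u\big)-\Gamma\big\|_H\le C\eps^2 .
\end{equation}
Together with \eqref{r=1} and \eqref{Gest}, this gives \eqref{r1} and \eqref{r3}. The momentum equation in \eqref{Gamma} shows that $\eps^{-1}\nabla\Gamma_\theta\to0$ in distributions. With \eqref{r1} and \eqref{expansion}, this gives the weak-$*$ convergence of $p^\eps$.

\emph{Step 4: the solenoidal part.} Let $\cD'=U\cdot\nabla-(\nu-\tau)\Delta$ and $\zeta=-\nabla\Delta^{-1}\Gamma_\theta$. Then $\zeta=O(\eps)$ in $L^\infty H^{s+2}\cap L^2H^{s+3}$, and the first equation in \eqref{Gamma} gives
\[
\Gamma_m-\PP\Gamma_m=\eps(\partial_t+\cD')\zeta .
\]
Put $\mathcal C_v\zeta=\PP\dv(v\otimes\zeta+\zeta\otimes v)$ and $\mathcal P=U\cdot\nabla-\nu\Delta+\mathcal C_v$. Projecting the second equation in \eqref{Gamma}, we find
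\[
(\partial_t+\mathcal P)\big(\PP\Gamma_m+\eps\,\mathcal C_v\zeta\big)=\eps\big(\mathcal C_{\partial_tv}\zeta-\mathcal C_v\cD'\zeta+\mathcal P\mathcal C_v\zeta\big).
\]
The right side is $O(\eps^2)$ in $L^2H^{s-1}$, and $\eps\,\mathcal C_v\zeta$ is $O(\eps^2)$ in $L^\infty H^s$. The $H^s$ energy estimate gives $\sup_t\|\PP\Gamma_m\|_s\le C(\eps^2+\|\PP\Gamma_m(0)\|_s)$. By \eqref{expansion}, this is \eqref{r2}.
\end{proof}

\begin{proposition}\label{optimal}
In the setting of Theorem \ref{rates}, take the data \eqref{BNdata} or the data $M(1,\eps u_0)$.
\begin{enumerate}
\item[(i)] If $p_0\ne0$, then $\liminf_{\eps\to0}\eps^{-1}\sup_t\|u^\eps-u\|_{L^2}>0$.
\item[(ii)] For all parameters satisfying Assumption \ref{ass}, there is a smooth $u_0$, with $p\equiv0$ and $T=\infty$, such that $\liminf_{\eps\to0}\eps^{-2}\sup_t\|\PP u^\eps-u\|_{L^2}>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
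(i) Here $E_0=(-\eps p_0,0)$. For fixed $t$, \eqref{Gamma} and \eqref{Gest} give $\Gamma(\eps t)=e^{-t\cA}E_0+O(\eps^2)$ in $H^{s-1}$. The momentum of $e^{-t\cA}E_0$ is $\eps\nabla|\nabla|^{-1}\sin(t|\nabla|)p_0$, which is nonzero for a suitable $t$. We conclude by \eqref{expansion}.

(ii) If $a\ne1/4$, let $\xi=e_1$ and $e=e_2$. If $a=1/4$, let $\xi=e_1+e_2$ and $e=e_1-e_2$. Put $n=|\xi|^2$, so that $4na\ne1$. Take $u_0=e\sin(\xi\cdot x)$, for which $u=\exp(-n\nu t)u_0$.

The solution of \eqref{geq} depends on $x$ only through $\xi\cdot x$. The quantities $W$, $\sum_{j\le n}J_j$ and $\sum_{j\le n}K_j$ solve a closed system. They remain parallel to $(0,e)$, because $\xi\cdot\sigma$ and $\xi\cdot Q^\eps$ vanish on that line. So the system is linear, and $u^\eps=\PP u^\eps=m$. In the rescaled time, with $\kappa=\lambda\tau\eps$, its characteristic equation is
\[
z\big((1+z)^2+\kappa^2\big)+2na\kappa^2=0 .
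\]
Two roots tend to $-1$. The third is $z=-2na\kappa^2+2na(1-4na)\kappa^4+O(\kappa^6)$. Hence, at $t=1$ and $t=2$, the Fourier coefficient of $u^\eps\cdot e$ at $\xi$ is, up to an exponentially small term,
\[
c_\eps\exp\big(-n\nu t+n\nu(1-4na)\lambda^2\tau^2\eps^2t+O(\eps^4)\big).
\]
Taking the ratio of the two values shows that the error cannot be $o(\eps^2)$ at both times, along any sequence $\eps\to0$.
\end{proof}

\subsection{Necessity of the dissipation condition}
\begin{theorem}\label{necessity}
Let $\Omega=\T^d$ and suppose that Assumption \ref{ass} fails. Then there are $U\in\R^d$, $s_0>d/2$, a sequence $\eps\to0$, times $t_\eps$, and smooth data $f_0^\eps$ with $\sum_lf_{0,l}^\eps$ of mean $w_*$, with the following properties. For all $s$ and $n$, $\|f_0^\eps-M(w_*)\|_{H^s}=O(\eps^n)$. The solution of \eqref{BGK} is smooth on $[0,t_\eps]$, and
\[
\Big\|\Big(\frac{\rho^\eps-1}\eps,\ u^\eps-U\Big)(t_\eps)\Big\|_{s_0}\ge\frac c\eps .
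\]
If $\tau>\nu$ or $2da+\sqrt d/\lambda>2$, one can take $U=0$ and $t_\eps\to0$, and then $\|u^\eps(t_\eps)\|_{L^2}\ge c/\eps$.
\end{theorem}

Thus \eqref{mainconv} fails for the constant solution $u=U$, with $T=\infty$ and $s=s_0$.

\begin{proof}
\emph{Unstable modes.} Take $U=\bar U(1,\dots,1)/\sqrt d$ with $\bar U\in\{0,1\}$, and $k=\kappa(1,\dots,1)$. The matrix $\sum_jB_j/\lambda$ has the eigenvalue $2b$, where $b=b_0(1+\eps\bar U)$. By \eqref{resolvent}, every root with $\re z>0$ of
\[
z\big((1+z)^2+\kappa^2\big)+2\alpha\kappa^2+2ib\kappa(1+z)=0
\]
is an eigenvalue of $\cL(k)$. As $\kappa\to0$, the simple root near $0$ is analytic in $\kappa$, its real part is even, and
\[
\re z=(4b^2-2\alpha)\kappa^2+O(\kappa^4),
\]
uniformly for bounded $b$. As $\kappa\to\infty$, substituting $z=-i\kappa+z'$ and using Rouch\'e's theorem, we find a root with $\re z\to\alpha+b-1$.

We choose $\kappa=\lambda\tau\eps n$, with $n$ an integer, as follows.
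\begin{itemize}
\item Suppose that $2b_0^2>\alpha$ or $\alpha+b_0>1$; we call this the strict case. Take $\bar U=0$, fix $\kappa$ with an unstable root, and let $\eps=\kappa/(\lambda\tau n)$ with $n\to\infty$.
\item Otherwise, if $\alpha+b_0=1$, take $\bar U=1$. Choose $n\ge\eps^{-1/2}$ so large that $\re z\ge b_0\eps/2$.
\item In the remaining case $2b_0^2=\alpha$. Take $\bar U=1$, so that $4b^2-2\alpha\ge8b_0^2\eps$. Choose $n=\lfloor c_1\eps^{-1/2}\rfloor$ with $c_1$ small, so that $\re z\ge c\eps^2$.
\end{itemize}
Let $\gamma_*$ be the supremum of the real parts of the eigenvalues of $\cL(k)$ over $k\in\kappa\mathbb Z^d$. In all cases $n\ge c\eps^{-1/2}$ and $c\eps^2\le\gamma_*\le C$. In the strict case, $\gamma_*$ does not depend on $\eps$.

\emph{The semigroup.} Let $N=(2d+1)(d+1)$ be the size of $\cL$. In a Schur triangularization of $\cL(k)$, the strictly upper triangular part is bounded uniformly in $k$, because $\cL+\cL^*$ is bounded. The Duhamel expansion around the diagonal part stops after $N$ terms. Thus, for $k\in\kappa\mathbb Z^d$,
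\[
|e^{t\cL(k)}|\le C(1+t)^{N-1}e^{\gamma_*t}\le C\gamma_*^{1-N}e^{5\gamma_*t/4}.
\]
Choose $k=\lambda\tau\eps\xi$ with $\xi\in n\mathbb Z^d$, and a unit eigenvector $\mathbf h$ of $\cL(k)$ whose eigenvalue $z$ has $\gamma:=\re z>3\gamma_*/4$. In the strict case we choose $k$, $z$ and $\mathbf h$ independently of $\eps$. We have $\xi\ne0$, since the eigenvalues of $\cL(0)$ are $0$ and $-1$. By \eqref{resolvent}, $|\sum_l\mathbf h_l|\ge c$. The momentum of $\sum_l\mathbf h_l$ is nonzero, because $\Theta(z,k)(1,0)=0$ would force $k=0$.

\emph{Nonlinear growth.} In the rescaled time, $\tilde g=\eps g$ solves
\[
\partial_t\tilde g_l=(\cL\tilde g)_l+\frac1{2\lambda}\,e_l\cdot Q^1\Big(\sum_{l'}\tilde g_{l'}\Big).
\]
We work in the algebra of functions with frequencies in $n\mathbb Z^d$ and summable Fourier coefficients, whose norm we denote by $\|\cdot\|$. Near $0$ the nonlinear term is bounded by $C\|\tilde g\|^2$. Let
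\[
\tilde g^{\rm lin}(t)=\delta\re\big(e^{zt+i\xi\cdot x}\mathbf h\big),\qquad \delta=e^{-|\xi|-1/\eps},\qquad \tilde g(0)=\tilde g^{\rm lin}(0).
\]
These data are as small as claimed. Since $2\gamma-5\gamma_*/4\ge\gamma_*/4$, Duhamel's formula gives
\[
\|\tilde g-\tilde g^{\rm lin}\|\le C\gamma_*^{-N}(\delta e^{\gamma t})^2
\]
as long as $\|\tilde g\|$ is small and at most $2\|\tilde g^{\rm lin}\|$. By continuity, the solution exists, is smooth and obeys this bound until $\delta e^{\gamma t}=\eta:=c_2\gamma_*^N$, provided $c_2$ is small.

At that time, the Fourier coefficient of $(\rho^\eps-1,\eps(u^\eps-U))$ at $\xi$ is $\frac\eta2\sum_l\mathbf h_l$, up to a phase and an error $O(c_2\eta)$. So the norm in the statement is at least
\[
c\,\eps^{-1}\eta\,n^{s_0}\ge c\,\eps^{2N-1-s_0/2},
\]
and we take $s_0=4N$. In the strict case, $\eta$ is independent of $\eps$ and the momentum part of this coefficient is bounded below, so $\|u^\eps\|_{L^2}\ge c/\eps$. In that case the original time is $t_\eps=\tau\eps^2\gamma^{-1}\log(\eta/\delta)=O(\eps)$.
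\end{proof}

\section{Conclusions and perspectives}\label{sec:end}
Assumption \ref{ass} is necessary and sufficient for the convergence described in Theorem \ref{main}. Neither a kinetic entropy nor prepared data are needed. On the torus the model is second order accurate, apart from an acoustic wave of size $\eps$ that is produced when the initial density does not match the initial pressure.

Several questions are not settled here. For $d\ge3$ our results stop at the lifespan of the strong solution, and we do not prove convergence to Leray solutions beyond it. The rates are proved only on the torus. When $\tau=\nu$ we have excluded convergence uniformly in time, but not convergence on bounded intervals. Finally, our method relies on the Fourier transform and does not apply to domains with boundary.

\end{document}
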